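# One reduction for the undecidable fragments of Difference Interval Temporal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Difference HS (DHS) extends Halpern and Shoham's interval temporal logic over infinite words with constraints on the difference between two interval lengths. Bozzelli and Peron showed that satisfiability and model checking become highly undecidable once any one of the relations *meets*, *overlaps*, *before*, or their inverses may be constrained. Their proof needs two different encodings of counter machines. We prove the theorem with a single encoding for all six relations, in which a counter is the displacement of a sequence of marks from the sequence $2(k+2)^2$. Only one comparison with $0$ is needed, including for *before* and its inverse. We also give direct proofs of the decidability and complexity results for the decidable fragments.

## 1 Introduction

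Halpern and Shoham's logic HS [10] is evaluated on intervals and has a modality for each of Allen's relations [1] other than equality. Its satisfiability problem is undecidable in general. The picture changes under *homogeneity*, where a proposition holds on an interval when it holds at all of its points. Model checking is then decidable [16], and over infinite words HS is exactly as expressive as LTL [3].

Bozzelli and Peron [4] introduced DHS, whose modalities can constrain the difference between the lengths of the current and the selected interval. Their main theorem locates the source of undecidability: constraining any one of the relations $A,O,L,\bar A,\bar O,\bar L$ leads to $\Sigma^1_1$-hardness [4, Theorem 4.1]. Constraining all the other relations preserves decidability. (Our comparisons refer to the arXiv version of [4].)

The proof in [4] treats these relations separately. For $A$ and $O$, each configuration of a counter machine is written next to its mirror image, and neighbouring blocks are compared. The relation $L$ cannot single out a neighbouring block, so it receives a second encoding, based on ideas from [6]. There, increments and decrements are numbered, and computations are characterized by progression, domination and zero-test conditions. The inverse relations and model checking are left as analogous cases.

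In this paper we use one encoding for every case. It rests on two observations.

- In a sequence of growing gaps, the next gap is the shortest of all later gaps. So even $L$ can compare consecutive gaps, and each of the six relations can prescribe the second differences of a sequence of marks.
- If two sequences have prescribed second differences, their offset behaves as a counter. A zero test asks whether two marks coincide.

Counter values are thus never copied, and no lengths are compared in a zero test. The proof consists of two short lemmas. It also gives slightly more than [4], whose reduction for $L$ uses four different comparisons where ours uses one.

The ingredients have precedents. Describing a quadratic sequence by the growth of its gaps is familiar from Presburger arithmetic with a unary predicate (see [9]). Storing data as offsets from a reference clock resembles the wrapping technique for hybrid automata [12]. The reduction for $L$ in [4] already pairs a universal and an existential comparison to make lengths grow by one, and Lemma 4.2 develops that device. The contribution here is to let such growth carry the whole computation.

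Section 5, which is independent of Section 4, reproves the results of [4] on the decidable fragments without hybrid logic. We do not revisit the results of [4] about hybrid logics themselves.

## 2 Preliminaries

A *trace* is an infinite word $w$ over $2^{AP}$, where $AP$ is a finite set of propositions. A *Kripke structure* is a finite graph with an initial state, in which every state has a successor and a label in $2^{AP}$. Its traces are the label sequences of the infinite paths from the initial state. *Satisfiability* asks whether some trace satisfies a given formula. *Model checking* (MC) asks whether all traces of a given Kripke structure do.

### 2.1 Allen's relations and HS

An *interval* is a set $[x,y]\subseteq\mathbb N$ with $x\le y$. Its length is $y-x+1$. Allen's relations are the following six and their inverses, written $\bar X$.

| $X$ | name | $[x,y]\,R_X\,[v,z]$ iff |
|---|---|---|
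| $A$ | meets | $y=v$ |
| $L$ | before | $y<v$ |
| $O$ | overlaps | $x<v<y<z$ |
| $B$ | started-by | $x=v$ and $z<y$ |
| $E$ | finished-by | $x<v$ and $y=z$ |
| $D$ | contains | $x<v$ and $z<y$ |

HS formulas are built from $\top$ and propositions by Boolean connectives and the modalities $\langle X\rangle$, with duals $[X]$. A proposition holds on an interval $I$ of $w$ if it belongs to $w(i)$ for all $i\in I$. The formula $\langle X\rangle\psi$ holds on $I$ if $\psi$ holds on some $J$ with $I\,R_X\,J$. A formula holds *at position* $i$ if it holds on $[i,i]$, and $w$ satisfies it if it holds at position $0$. The fragment AB uses only $\langle A\rangle$ and $\langle B\rangle$.

**Auxiliary formulas.** The following abbreviations use only these two modalities. The formulas $\mathit{left}$ and $\mathit{right}$ are as in [4].

$$
\begin{aligned}
\mathit{pt}&:=\neg\langle B\rangle\top, & \mathit{left}(\psi)&:=(\mathit{pt}\wedge\psi)\vee\langle B\rangle(\mathit{pt}\wedge\psi),\\
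\Box\psi&:=[A][A]\psi, & \mathit{right}(\psi)&:=\langle A\rangle(\mathit{pt}\wedge\psi),
\end{aligned}
$$

$$\mathit{span}(\lambda,\rho):=\neg \mathit{pt}\wedge \mathit{left}(\lambda)\wedge \mathit{right}(\rho)\wedge[B](\mathit{pt}\vee\neg \mathit{right}(\rho)).$$

A trace satisfies $\Box\psi$ iff $\psi$ holds on all intervals. The formula $\mathit{span}(\lambda,\rho)$ holds on $[i,j]$ iff $\lambda$ holds at $i$ and $j$ is the first position after $i$ where $\rho$ holds. The *next* and *strict until* operators of LTL are

$$\bigcirc\psi:=\langle A\rangle(\mathit{span}(\top,\top)\wedge \mathit{right}(\psi)),\qquad \lambda\,\mathsf U\,\rho:=\langle A\rangle(\mathit{span}(\top,\neg\lambda\vee\rho)\wedge \mathit{right}(\rho)).$$

Put $\mathsf F\psi:=\top\,\mathsf U\,\psi$ and $\mathsf G\psi:=\psi\wedge\neg\mathsf F\neg\psi$. We may therefore use LTL freely inside AB, as observed in [3].

## 3 Difference Interval Temporal Logic

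DHS adds the *constrained* modalities $\langle X\rangle_{\sim c}$, where $\sim\in\{<,\le,=,\ge,>\}$ and $c\in\mathbb Z$. The formula $\langle X\rangle_{\sim c}\psi$ holds on $I$ if $\psi$ holds on some $J$ with

$$I\,R_X\,J\quad\text{and}\quad |J|-|I|\sim c.$$

The size of a formula is its number of distinct subformulas times the bit length of its largest constant. A formula is *monotonic* if it has no equality constraint. We consider three kinds of fragment.

- In $\mathrm{DHS}_X$, only the modality for $X$ may be constrained.
- In $\mathrm{DHS}_{simple}$, only the modalities for $B,D,E$ and their inverses may be constrained.
- $\mathrm D_{simple}(X_1\cdots X_n)$ is the part of $\mathrm{DHS}_{simple}$ that uses only the relations $X_1,\dots,X_n$.

## 4 Undecidability of DHS

**Theorem 4.1.** *Let $\mu$ be any one of the following modalities:*

1. *$\langle Y\rangle_{\le0}$ or $\langle\bar Y\rangle_{\ge0}$, with $Y\in\{A,O,L\}$;*
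2. *$\langle Y\rangle_{\ge0}$ or $\langle\bar Y\rangle_{\le0}$, with $Y\in\{A,O\}$.*

*For AB extended with $\mu$, satisfiability and the complement of MC are $\Sigma^1_1$-hard.*

*In particular, this holds for $\mathrm{DHS}_X$, for every $X\in\{A,L,O,\bar A,\bar L,\bar O\}$, with $0$ as the only constant. For $X\in\{A,O,\bar A,\bar O\}$ it holds with $\ge0$ as the only constraint, and also with $\le0$ as the only constraint.*

The second paragraph is Theorem 4.1 of [4]. Hardness here is under many-one reductions, so MC itself is $\Sigma^1_1$-hard under Turing reductions. This is how the claim about MC in [4] must be read, because MC quantifies universally over traces and lies in $\Pi^1_1$.

We reduce from the recurrence problem for nondeterministic two-counter machines. A machine $M$ is a finite directed graph $(Q,\to)$ with designated vertices $q_{in}$ and $q_{rec}$. Each vertex carries one instruction $\mathsf{inc}(c)$, $\mathsf{dec}(c)$ or $\mathsf{zero}(c)$, where $c\in\{1,2\}$. Let $u_c(q)$ be $1$ if $q$ carries $\mathsf{inc}(c)$, be $-1$ if $q$ carries $\mathsf{dec}(c)$, and be $0$ otherwise.

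A *recurrent computation* is a path $q_{in}=q_0\to q_1\to\cdots$ that visits $q_{rec}$ infinitely often, together with values $\nu_k(c)\in\mathbb N$ such that

$$\nu_0(c)=0,\qquad \nu_{k+1}(c)=\nu_k(c)+u_c(q_k),\qquad \nu_k(c)=0\ \text{ if $q_k$ carries }\mathsf{zero}(c).$$

Deciding whether $M$ has a recurrent computation is $\Sigma^1_1$-hard [2, 11]. By adding a new initial vertex, we may assume that $q_{in}$ carries a zero test. We also add a dummy counter $0$, with $u_0(q)=\nu_k(0)=0$.

**Prescribing second differences.** A *clock* consists of a tick proposition $p$ and label propositions $p_2,\dots,p_6$. It is *well formed* in a trace if:

- $p$ holds at infinitely many positions $t_0<t_1<\cdots$, with $t_0=8$, $t_1=18$ and $t_{k+1}-t_k\ge9$ for all $k$;
- each $t_k$ with $k\ge1$ carries exactly one label $p_{d_k}$, and no other position carries a label.

This is a fixed LTL property. A well-formed clock is *exact* if

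$$t_{k+1}-2t_k+t_{k-1}=d_k\qquad\text{for all }k\ge1.\tag{1}$$

The next lemma is the only place where $\mu$ is used.

**Lemma 4.2.** *There is a formula $\theta$ of AB extended with $\mu$ such that a trace in which the clock is well formed satisfies $\theta$ iff the clock is exact.*

*Proof.* Let $s=0,1,2$ for $Y=L,A,O$ respectively. For $e\in\{-1,0,1\}$, put

$$\alpha:=\mathit{span}(\bigcirc p,\bigcirc p),\qquad \beta_e:=\bigvee_{d=2}^{6}\mathit{span}(\bigcirc^{s}p_d,\ \bigcirc^{s+d-e}p).$$

We have $1\le d-e\le7$, and ticks are at least $9$ apart. Hence $\alpha$ and $\beta_e$ hold, respectively, exactly on the intervals

$$I_k=[t_{k-1}-1,\ t_k-1],\qquad J_k^e=[t_k-s,\ t_{k+1}-s-d_k+e]\qquad(k\ge1),$$

and each $J^e_k$ has at least three points. Put $x_k=|I_k|$ and $y_k=|J_k^0|$. Then

$$|J^e_k|=y_k+e,\qquad y_k=x_{k+1}-d_k<x_{k+1},$$

and the clock is exact iff $x_k=y_k$ for all $k$.

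Call $(k,m)$ *linked* if $I_k\,R_Y\,J_m^e$. This does not depend on $e$:

- For $L$ it means $t_k-1<t_m$, that is, $m\ge k$.
- For $A$ it means $t_k-1=t_m-1$, that is, $m=k$.
- For $O$ it requires $t_{k-1}-1<t_m-2<t_k-1$, that is, $m=k$. This also suffices, since $J_k^e$ ends at $t_k$ or later.

*Case 1 of the theorem.* According to whether $\mu$ is $\langle Y\rangle_{\le0}$ or $\langle\bar Y\rangle_{\ge0}$, let $\theta$ be

$$\Box(\alpha\to\langle Y\rangle_{\le0}\,\beta_0)\ \wedge\ \Box(\alpha\to\neg\langle Y\rangle_{\le0}\,\beta_1)$$

or

$$\Box(\beta_0\to\langle\bar Y\rangle_{\ge0}\,\alpha)\ \wedge\ \Box(\beta_1\to\neg\langle\bar Y\rangle_{\ge0}\,\alpha).$$

In both formulas, the second conjunct says that $x_k\le y_m$ for all linked $(k,m)$. Every pair $(k,k)$ is linked, and every linked pair has $k\le m$. So this conjunct is equivalent to

$$x_1\le y_1<x_2\le y_2<x_3\le\cdots.\tag{2}$$

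The first conjunct says that every $k$ (in the second formula, every $m$) belongs to a linked pair $(k,m)$ with $y_m\le x_k$. Under (2), a linked pair satisfies $y_m\le x_k$ iff $m=k$ and $x_k=y_k$. Hence $\theta$ implies exactness. Conversely, exactness gives (2), and the pairs $(k,k)$ witness the first conjunct.

*Case 2 of the theorem.* In the same two formulas, exchange $\le$ and $\ge$, and replace $\beta_1$ by $\beta_{-1}$. Only the pairs $(k,k)$ are linked now. The two conjuncts therefore say that $y_k\ge x_k$ and $y_k-1<x_k$ for all $k$, which is exactness. ∎

**Reduction from the recurrence problem.** We use three clocks $(p^c,p^c_2,\dots,p^c_6)$, for $c\in\{0,1,2\}$, and one proposition for each $q\in Q$. Write $t^c_k$ and $d^c_k$ for the ticks and labels of clock $c$. *Frame* $k$ is the interval $[t^0_k,\,t^0_{k+1}-1]$. It will represent step $k$ of the computation, with counter $c$ equal to $t^c_k-t^0_k$.

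A trace is a *code* if it satisfies the following conditions, all expressible in AB.

**(C1)** The three clocks are well formed.

**(C2)** Every frame contains exactly one tick of each clock, so that $t^c_k$ lies in frame $k$. For $c=1,2$, this is expressed by

$$\mathsf G\big(p^0\to p^c\vee(\neg p^0\,\mathsf U\,(p^c\wedge\neg p^0))\big)\ \wedge\ \mathsf G\big(p^c\to(\neg p^c\,\mathsf U\,p^0)\big).$$

**(C3)** Exactly one vertex holds at each position, and it is the same vertex $q_k$ throughout frame $k$. Moreover, $q_0=q_{in}$ and $q_{rec}$ occurs infinitely often. Besides uniqueness of the vertex, we require

$$\bigwedge_{q\in Q}\mathsf G(q\wedge\bigcirc\neg p^0\to\bigcirc q)\ \wedge\ \bigcirc^8q_{in}\ \wedge\ \mathsf{GF}q_{rec}.$$

**(C4)** For all $k\ge1$ and all $c$, we have $q_{k-1}\to q_k$ and $d_k^c=4+u_c(q_k)-u_c(q_{k-1})$. This is expressed, for each $c$, by

$$\Box\Big(\mathit{span}(p^c,p^c)\to\bigvee_{q\to q'}\mathit{left}(q)\wedge \mathit{right}\big(q'\wedge p^c_{4+u_c(q')-u_c(q)}\big)\Big).$$

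**(C5)** If $q_k$ carries $\mathsf{zero}(c)$, then $t^c_k=t^0_k$. This is expressed by $\mathsf G(q\wedge p^c\to p^0)$, for each $q$ carrying $\mathsf{zero}(c)$.

**Lemma 4.3.** *$M$ has a recurrent computation iff there is a code whose three clocks are exact. In that case, the code can be chosen with first letter $\{q_{in}\}$.*

*Proof.* Given a recurrent computation, put

$$t_k^c=2(k+2)^2+\nu_k(c).$$

Label frame $k$ with $q_k$, and label the positions before frame $0$ with $q_{in}$. Since $\nu_0(c)=\nu_1(c)=0$, the first two ticks are $8$ and $18$. The gaps are

$$t^c_{k+1}-t^c_k=4k+10+u_c(q_k)\ge9.$$

So the second differences are $4+u_c(q_k)-u_c(q_{k-1})\in\{2,\dots,6\}$, and we take them as the labels. This gives (C1), (C4) and exactness. Frame $k$ has $4k+10$ positions and $0\le\nu_k(c)\le k$, which gives (C2). Conditions (C3) and (C5) hold by the definition of a recurrent computation.

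Conversely, take a code with exact clocks and put $\nu_k(c)=t^c_k-t^0_k$. These numbers are nonnegative by (C2), and $\nu_0(c)=\nu_1(c)=0$ by (C1). Subtract equation (1) for clock $0$ from equation (1) for clock $c$. By (C4), we obtain

$$\nu_{k+1}(c)-2\nu_k(c)+\nu_{k-1}(c)=u_c(q_k)-u_c(q_{k-1}).$$

Thus $\nu_{k+1}(c)-\nu_k(c)-u_c(q_k)$ does not depend on $k$. It vanishes for $k=0$, so the counters are updated correctly. The zero tests succeed by (C5). By (C3) and (C4), $q_0,q_1,\dots$ is a path from $q_{in}$ that visits $q_{rec}$ infinitely often. ∎

*Proof of Theorem 4.1.* Let $\varphi_M$ be the conjunction of (C1)–(C5) and of the formula $\theta$ for each of the three clocks. By the two lemmas, $\varphi_M$ is satisfiable iff $M$ has a recurrent computation.

For MC, let $K_M$ be the complete graph, with loops, on the $2^{18}|Q|$ letters containing exactly one vertex of $M$. Each state is labelled by itself, and the initial state is $\{q_{in}\}$. By the two lemmas, some trace of $K_M$ violates $\neg\varphi_M$ iff $M$ has a recurrent computation. Both constructions take polynomial time. ∎

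## 5 Decidable fragments of DHS

Theorem 4.1 leaves exactly the constrained modalities of $\mathrm{DHS}_{simple}$. The following statements about them are from [4, Section 5].

**Theorem 5.1.**

1. *Satisfiability and MC are decidable for $\mathrm{DHS}_{simple}$. This logic, monotonic $\mathrm D_{simple}(AB\bar B)$ and HS are equally expressive.*
2. *Both problems are EXPSPACE-complete for monotonic $\mathrm D_{simple}(AB\bar B)$.*
3. *Both problems are 2EXPSPACE-hard for monotonic $\mathrm D_{simple}(ABE)$.*

We prove part 1 and the upper bound in part 2 here. The lower bounds are in Appendix A.

**Decidability of $\mathrm{DHS}_{simple}$.** Every constrained modality of this fragment relates two nested intervals. Up to sign, their difference in length is the number of positions in the larger one that lie outside the smaller one. First-order logic over $(\mathbb N,<)$ can compare this number with a constant. Writing out the semantics therefore turns every formula into an equivalent first-order sentence.

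Such sentences translate effectively into Büchi automata [5], which decides both problems. Each such sentence is also equivalent to an LTL formula [8, 13], and hence to an AB formula. Since AB is contained in all three logics, part 1 follows. ∎

### 5.1 The EXPSPACE upper bound

With the left endpoint fixed, $\langle B\rangle$ and $\langle\bar B\rangle$ are past and future modalities on a suffix of the trace. We exploit this in the spirit of temporal logic with forgettable past [14].

*Metric formulas* are evaluated at positions. They are built from propositions by Boolean connectives and the operators $\mathsf F_S$ and $\mathsf P_S$, meaning "at some later (respectively, earlier) position whose distance lies in $S$". Here $S$ is $[1,c]$ with $c\ge0$, or $[c,\infty)$ with $c\ge1$. We omit $S$ when it is $[1,\infty)$, and measure size as for DHS.

**Lemma 5.2.** *For a metric formula of size $n$, one can construct in exponential time an equivalent Büchi automaton with $2^{O(n)}$ states.*

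*Proof.* For $\mathsf T\in\{\mathsf F,\mathsf P\}$, first replace $\mathsf T_{[c,\infty)}\chi$ by the equivalent formula $\mathsf T\chi\wedge\neg\mathsf T_{[1,c-1]}\neg\mathsf T\chi$.

The automaton guesses the truth values of the subformulas at each position $i$. It checks the Boolean connectives, $\mathsf F$ and $\mathsf P$ as in the usual LTL tableau.

For $\mathsf F_{[1,c]}\chi$, it also guesses a number $r_i\in[1,c+1]$, which plays the role of the obligations of [4]. It checks that $r_i=1$ if $\chi$ holds at $i+1$, and that $r_i=\min(c+1,r_{i+1}+1)$ otherwise. Unfolding this rule at most $c$ times shows that $r_i$ must be the distance to the next $\chi$-position, capped at $c+1$. The subformula is declared true iff $r_i\le c$.

The operator $\mathsf P_{[1,c]}$ uses the mirror rule, with $r_0=c+1$. A state needs $O(n)$ bits. ∎

Let $\varphi$ be a monotonic $\mathrm D_{simple}(AB\bar B)$ formula. For each subformula $\langle A\rangle\psi$, introduce a proposition $a_\psi$. Call $a_\psi$ *correct* in a trace if it holds at exactly the positions where $\langle A\rangle\psi$ does. Define a translation into metric formulas that commutes with the Boolean connectives:

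$$
\begin{aligned}
p^*&=p\wedge\neg\mathsf P\neg p, & (\langle B\rangle_{\sim c}\psi)^*&=\mathsf P_{\{n\ge1\,:\,-n\sim c\}}\,\psi^*,\\
(\langle A\rangle\psi)^*&=a_\psi, & (\langle\bar B\rangle_{\sim c}\psi)^*&=\mathsf F_{\{n\ge1\,:\,n\sim c\}}\,\psi^*.
\end{aligned}
$$

Unconstrained $\langle B\rangle$ and $\langle\bar B\rangle$ become $\mathsf P$ and $\mathsf F$. By monotonicity, the subscripts have the permitted form.

Suppose that $a_\psi$ is correct for all subformulas $\langle A\rangle\psi$ of $\chi$. By induction, $\chi$ holds on $[i,j]$ iff $\chi^*$ holds at position $j-i$ of the suffix starting at $i$. Working from the innermost subformulas outwards, it follows that all the $a_\psi$ are correct iff every suffix satisfies

$$\eta:=\bigwedge_\psi\big(a_\psi\leftrightarrow(\psi^*\vee\mathsf F\psi^*)\big).$$

So the models of $\varphi$ are the projections of the traces that satisfy $\varphi^*$ and all of whose suffixes satisfy $\eta$.

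By Lemma 5.2, an alternating Büchi automaton with $2^{O(|\varphi|)}$ states recognizes these traces. It runs the automaton for $\varphi^*$ and starts a copy of the automaton for $\eta$ at every position. An alternating Büchi automaton is equivalent to a nondeterministic one whose states are pairs of sets of its states [15]. Testing the latter for emptiness on the fly takes exponential space. For MC, apply the construction to $\neg\varphi$ and take the product with the Kripke structure. ∎

## 6 Conclusion

All six undecidable fragments of DHS can prescribe the second differences of a sequence of marks, and this alone suffices to simulate a counter machine. The particular Allen relation enters the proof only through a shift by $0$, $1$ or $2$ positions. The same reduction applies to any extension of AB that can express the exactness of a clock.

## A Lower bounds for the decidable fragments

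We follow the tiling approach of [4], with the counters written in parallel propositions.

An instance consists of a finite set $T$ of tiles, relations $H,V\subseteq T^2$, tiles $\tau_{in},\tau_{acc}$, and a number $n\ge1$ in unary. A *tiling of width $W$* is a map $f:\mathbb N\times[0,W-1]\to T$ such that:

- horizontal neighbours are in $H$, and vertical neighbours are in $V$;
- $f(0,0)=\tau_{in}$, and $f(\ell,0)=\tau_{acc}$ for infinitely many $\ell$.

Put $N=2^n$. Existence of a tiling is EXPSPACE-hard for $W=N$ and 2EXPSPACE-hard for $W=2^N$ [7].

An LTL formula of polynomial size requires exactly one tile at each position, and makes propositions $b_1,\dots,b_n$ spell the position modulo $N$ in binary. Put $z:=\bigwedge_h\neg b_h$. The formula

$$\bigcirc_N\psi:=\langle A\rangle\big(\langle B\rangle_{\le-N}\top\wedge\neg\langle B\rangle_{<-N}\top\wedge \mathit{right}(\psi)\big)$$

says that $\psi$ holds $N$ positions later.

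**Width $N$.** Each position is a cell. The tilings are described by

$$\tau_{in}\wedge\mathsf{GF}(z\wedge\tau_{acc})\wedge\mathsf G\Big(\bigcirc\neg z\to\bigvee_{(\tau,\tau')\in H}\tau\wedge\bigcirc\tau'\Big)\wedge\mathsf G\bigvee_{(\tau,\tau')\in V}(\tau\wedge\bigcirc_N\tau').$$

**Width $2^N$.** Each block of $N$ positions starting at a $z$-position is a cell, and an LTL formula makes the tile constant on each block. A proposition $a$ spells the column number of the block, least significant bit first. The formula $\mathit{first}:=z\wedge\neg a\wedge(\neg a\,\mathsf U\,z)$ marks the start of a block numbered $0$. With a carry proposition $r$, the formula

$$\mathit{first}\wedge\mathsf G(z\to r)\wedge\mathsf G\big(\bigcirc\neg z\to(\bigcirc r\leftrightarrow(r\wedge a))\big)\wedge\mathsf G\big(\bigcirc_Na\leftrightarrow\neg(a\leftrightarrow r)\big)$$

says that block $k$ has number $k\bmod 2^N$. All tiling conditions except the vertical one are expressed by

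$$\tau_{in}\wedge\mathsf{GF}(\mathit{first}\wedge\tau_{acc})\wedge\mathsf G\Big(\bigcirc(z\wedge\neg \mathit{first})\to\bigvee_{(\tau,\tau')\in H}\tau\wedge\bigcirc\tau'\Big).$$

For the vertical condition, put $\mathit{eq}(b):=\mathit{left}(b)\leftrightarrow \mathit{right}(b)$ and $[X]'\psi:=\psi\wedge[X]_{>-N}\psi$. Define

$$\mathit{same}:=\mathit{left}(z)\wedge \mathit{right}(\bigcirc z)\wedge\langle B\rangle \mathit{right}(\bigcirc z)\wedge[B]'[E]'\Big(\bigwedge_h \mathit{eq}(b_h)\to \mathit{eq}(a)\Big).$$

The first three conjuncts say that the interval consists of two or more whole blocks. Then $[B]'[E]'$ ranges over all intervals that start in its first block and end in its last block. So $\mathit{same}$ says that these two blocks have the same number, and the vertical condition is

$$\Box\Big(\mathit{same}\wedge\neg\langle B\rangle \mathit{same}\to\bigvee_{(\tau,\tau')\in V}\mathit{left}(\tau)\wedge \mathit{right}(\tau')\Big).$$

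This proves both lower bounds for satisfiability.

**Model checking.** Let $\varphi$ be one of the two resulting formulas, with propositions $p_1,\dots,p_m$. Encode each letter by $\{\#\}$ followed by $m$ letters, of which the $h$-th is $\{\mathit{bit}\}$ if $p_h$ holds and $\emptyset$ otherwise. A Kripke structure with $2m+1$ states generates exactly the encoded traces.

Obtain $\varphi'$ from $\varphi$ as follows. Restrict each modality to intervals satisfying $\mathit{left}(\#)\wedge \mathit{right}(\#)$, and multiply each constant by $m+1$. Then replace each $p_h$ by

$$\mathit{right}(\bigcirc^h \mathit{bit})\wedge[B]\,\mathit{right}(\#\to\bigcirc^h \mathit{bit}).$$

By induction, $\varphi$ holds on $[i,j]$ iff $\varphi'$ holds on $[(m+1)i,(m+1)j]$ in the encoding. Thus $\varphi$ is satisfiable iff some trace of the structure violates $\neg\varphi'$. The formula $\varphi'$ stays in the same fragment, and both complexity classes are closed under complement. ∎
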